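\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title[Symmetric minimal surfaces in $S^3$ from prisms]
{A short construction of highly symmetric minimal surfaces in the three dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a binary form and a tessellation of the three dimensional sphere by prisms, we give one short construction of the seven embedded closed minimal surfaces of Bai, Wang and Wang, which have genera $9$, $25$, $49$, $121$, $121$, $361$ and $841$. The method also yields the Clifford torus and Lawson's surfaces. We then determine the isometry groups, and recover the relation with maximal extendable group actions.
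\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

In \cite{L} Lawson obtained embedded closed minimal surfaces of every genus in $S^3$, by spanning a geodesic quadrilateral with a minimal disk and rotating the disk repeatedly around its edges. Karcher, Pinkall and Sterling \cite{KPS} found nine more surfaces using reflections in great spheres. In \cite{BWW} Bai, Wang and Wang found seven more. Their quadrilaterals are lifts, through the Hopf fibration, of figure eight curves in $S^2$.

The purpose of this paper is to give a simpler proof of their result, which we state as follows. For integers $m\geq n\geq2$ and $r\geq2$ with $1/m+1/n+1/r>1$, define $N$ and $d$ by
\begin{equation}\label{eq:N}
\frac1m+\frac1n+\frac1r=1+\frac2N,\qquad d=\frac Nr .
\end{equation}
Let $\Isom(M)$ be the isometry group of the induced metric of a surface $M\subset S^3$.

\begin{theorem}\label{Thm:main}
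(1) For each such triple there is an embedded closed minimal surface $M(m,n,r)$ of genus $(d-1)^2$ in $S^3$, invariant under a subgroup of $SO(4)$ of order $2Nd$.

(2) For the seven triples in Table \ref{tab}, the isometry group of the surface has order $4Nd$, and all its elements extend to elements of $SO(4)$.

(3) For $m\geq n\geq2$ there is an embedded closed minimal surface $M_C(m,n)$ of genus $(m-1)(n-1)$, namely Lawson's surface. If $m\geq 3$, its isometry group has order $8mn$ for $m\neq n$ and $16m^2$ for $m=n$, and is induced from $O(4)$.

(4) The other triples give nothing further: $M(2,2,r)$ is the Clifford torus, $M(l,2,2)$ is congruent to $M_C(l,l)$, and $M(3,3,2)=M(3,2,4)$.
\end{theorem}

\begin{table}[h]
\caption{The seven surfaces}\label{tab}
\centerline{
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(m,n,r)$ & $N$ & $d$ & genus & $|\Isom(M)|$ & name in \cite{BWW}\\\hline
$(3,2,3)$ & $12$ & $4$ & $9$ & $192$ & $M_T(\pi/3)$\\
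$(3,2,4)$ & $24$ & $6$ & $25$ & $576$ & $M_O(\pi/4)$\\
$(4,2,3)$ & $24$ & $8$ & $49$ & $768$ & $M_O(\pi/3)$\\
$(4,3,2)$ & $24$ & $12$ & $121$ & $1152$ & $M_O(\pi/2)$\\
$(3,2,5)$ & $60$ & $12$ & $121$ & $2880$ & $M_I(\pi/5)$\\
$(5,2,3)$ & $60$ & $20$ & $361$ & $4800$ & $M_I(\pi/3)$\\
$(5,3,2)$ & $60$ & $30$ & $841$ & $7200$ & $M_I(\pi/2)$\\\hline
\end{tabular}}
\end{table}

By (2) the seven surfaces are pairwise non-isometric. They also differ from the embedded surfaces of \cite{L} and \cite{KPS}, which are symmetric in great spheres.

The proof in \cite{BWW} lifts eleven graphs or families of graphs to $S^3$, and lists the generators of each group and the edge lengths of each quadrilateral. It then studies how the convex hulls of the quadrilaterals fit together, and checks the hypotheses of Lawson's existence theorem. One hypothesis may fail, and a comparison with an auxiliary minimal disk is needed for smoothness at the vertices.

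We keep the quadrilaterals of \cite{BWW} and replace these steps by two observations. First, the group is the symmetry group of a binary form of degree $d$, so its order and its stabilizers can be read off at once. Second, the quadrilateral lies on a prism which is bounded by minimal surfaces and is a fundamental domain of the group. The Plateau disk stays in the prism. Hence the closed surface has no self-intersections, and this in turn excludes branch points at the vertices. The existence proof is the same for all triples, and no edge length is computed.

The closest earlier method is that of Choe and Soret \cite{CS}, who constructed other surfaces by solving Plateau's problem in pentahedra bounded by Clifford tori and great spheres; see also \cite{KW2}. The use of the Meeks--Yau theorem and of removable singularities in Lawson's construction is explained in Brendle's survey \cite{B}. The binary forms are those of Klein \cite{Kl}. For other minimal surfaces built over polygons and nets in $S^2$, see \cite{CMT} and \cite{Ke}. Two ideas used in determining the symmetries are also in \cite{BWW}: uniqueness of the disk by sliding along a rotation (compare \cite{KW1}), and recognition of the vertices by their curvature. No result of \cite{BWW} is used.

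In section \ref{Sec:basic}, we recall the Hopf fibration. In section \ref{Sec:construction}, we define the groups, prisms and quadrilaterals. In section \ref{Sec:existence}, we prove that the surfaces exist. In section \ref{Sec:symmetry}, we determine their isometries and give the applications to extendable actions and to the Poincar\'e homology sphere.

\section{On the Hopf fibration}\label{Sec:basic}

Let $S^3$ be the unit sphere in $\mathbb{C}^2=\mathbb{R}^4$. On the unit sphere $S^2$ take polar coordinates $(\rho,\phi)$ centered at a point $P$. The Hopf fibration $\PP:S^3\to S^2$ is
$$(z_1,z_2)=e^{i\theta}\Big(\cos\frac\rho2,\ e^{-i\phi}\sin\frac\rho2\Big)\longmapsto(\rho,\phi).$$
Away from the antipode of $P$, a point of $S^3$ is determined by its projection and its \emph{height} $\theta=\arg z_1$. The metric of $S^3$ is
\begin{equation}\label{eq:metric}
\tfrac14\big(d\rho^2+\sin^2\!\rho\;d\phi^2\big)+\big(d\theta-\tfrac12(1-\cos\rho)\,d\phi\big)^2 .
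\end{equation}
A path is \emph{horizontal} if the second term vanishes on it. Thus every path is at least half as long as its projection, with equality exactly for horizontal paths, and horizontal lifting preserves angles. Along a horizontal path, the height changes by half the signed area swept out by the geodesic from $P$ to the projected point.

Each isometry of $S^2$ is induced by a unitary or antiunitary map of $\mathbb{C}^2$, which we call a \emph{lift}. Lifts belong to $SO(4)$ and are unique up to a scalar $e^{it}$. So an isometry fixing $\PP(x)$ has exactly one lift fixing $x$. For the reflection in a great circle $\gamma$ through $\PP(x)$, this lift is complex conjugation in suitable unitary coordinates. Hence it is the $\pi$-rotation around a great circle, and this circle is the horizontal lift of $\gamma$ through $x$. Finally, $\PP^{-1}(\gamma)$ is a Clifford torus, and in particular is minimal.

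\section{The construction of fundamental quadrilaterals}\label{Sec:construction}

By a \emph{cell} we mean a closed topological ball $\Omega$ in an open hemisphere of $S^3$, which is an intersection of finitely many closed hemispheres and solid Clifford tori, whose boundaries (the \emph{walls}) meet transversally along $\partial\Omega$.

Let $Q\subset\partial\Omega$ be a geodesic quadrilateral lying in no wall, with consecutive vertices $v_0,v_1,v_2,v_3$, two angles $\pi/m$ and two angles $\pi/n$. We call $Q$ \emph{fundamental} for a finite group $G\subset SO(4)$ if $G$ is generated by the $\pi$-rotations around the edges of $Q$, and the following hold.

\begin{itemize}
\item[(F1)] If $h\in G$ and $h\neq1$, then $\Omega$ and $h\Omega$ have disjoint interiors.
\item[(F2)] If $h\in G$ and both $x$ and $hx$ lie in $Q$, then $h$ belongs to the group generated by the $\pi$-rotations around the edges containing $x$.
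\item[(F3)] The $v_i$ are linearly independent, and all $\langle v_i,v_j\rangle\geq0$.
\end{itemize}
Condition (F3) will be used for the uniqueness of the minimal disk.

\subsection{Reflection groups of $S^2$ and their lifts}

Let $\triangle=PAB$ be the spherical triangle with angles $\pi/r,\pi/m,\pi/n$ at $P,A,B$. We place $A$ on the ray $\phi=0$ and $B$ on the ray $\phi=\pi/r$. By \eqref{eq:N} its area is $2\pi/N$, and by the cosine rule its sides are at most $\pi/2$.

The reflections in the sides generate a group $W$ of order $2N$. Recall that each $W$-orbit meets $\triangle$ exactly once, and that the stabilizer of a point of $\triangle$ is generated by the reflections in the sides through it. In particular the orbit $WP$ has $d$ points. The $2r$ triangles at $P$ form a polygon $C$ in the closed hemisphere centered at $P$. It is convex, because its angles $2\pi/m$ and $2\pi/n$ are at most $\pi$; it may be a lune or a hemisphere. Its $d$ images under $W$ tile $S^2$. So $d\geq2$ and $N\geq4$.

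Let $F(z_1,z_2)$ be a homogeneous polynomial of degree $d$ vanishing on the $d$ fibres over $WP$. Scale it to be positive at the point $v_0$ of height $0$ over $A$. If $h$ is a lift of an element of $W$, then $|F\circ h|$ and $|F|$ have the same zeros and the same maximum on $S^3$. Hence $F\circ h=\lambda F$ for unitary $h$ and $F\circ h=\lambda\bar F$ for antiunitary $h$, where $|\lambda|=1$. Define
$$G=\{\text{lifts of elements of $W$ with }\lambda=1\}.$$

\begin{lemma}\label{Lem:group}
Each element of $W$ has exactly $d$ lifts in the group $G$, so $|G|=2Nd$. If $F(x)$ is real and nonzero, then the stabilizer $G_x$ maps isomorphically onto the stabilizer $W_{\PP(x)}$.
\end{lemma}

\begin{proof}
Multiplying a lift by $e^{it}$ multiplies $\lambda$ by $e^{idt}$. This gives the first claim. Each element of $W_{\PP(x)}$ has one lift fixing $x$, and evaluation at $x$ shows that this lift has $\lambda=1$.
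\end{proof}

\subsection{The prism and the quadrilateral}

Define the prism
$$\Omega=\{x\in\PP^{-1}(C)\mid 0\leq\theta\leq\pi/N\}\cong C\times[0,\pi/N].$$
Its top and bottom lie in great spheres, its sides lie in the Clifford tori over the sides of $C$, and it is contained in $\{\operatorname{Re}z_1>0\}$. So it is a cell.

Let $\triangle'=PA'B'$ be the triangle of $C$ opposite to $\triangle$, with $A'$ on $\phi=\pi$ and $B'$ on $\phi=\pi+\pi/r$. Lift the segment $A'PA$ at height $0$ and the segment $BPB'$ at height $\pi/N$. Both lifts are horizontal. Since $\triangle$ and $\triangle'$ have area $2\pi/N$, the horizontal lifts of $AB$ and $A'B'$ starting at height $0$ rise monotonically to height $\pi/N$. Thus the four lifts close up to a geodesic quadrilateral $Q\subset\partial\Omega$, with vertices $v_0,v_1,v_2,v_3$ over $A,B,B',A'$. The angles at $v_0,v_1$ are $\pi/m,\pi/n$, and the other two angles are $\pi/m,\pi/n$ in some order.

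Let $2\alpha,2\beta,2\alpha',2\beta'$ be the distances from $P$ to $A,B,A',B'$. With $\kappa=\pi/N$ and $\delta=\pi/r-\pi/N=(d-1)\kappa$, we have
\begin{equation}\label{eq:vertices}
\begin{aligned}
v_0&=(\cos\alpha,\ \sin\alpha), & v_1&=(e^{i\kappa}\cos\beta,\ e^{-i\delta}\sin\beta),\\
v_3&=(\cos\alpha',\ -\sin\alpha'), & v_2&=(e^{i\kappa}\cos\beta',\ -e^{-i\delta}\sin\beta').
\end{aligned}
\end{equation}

\begin{proposition}\label{Pro:fund}
The quadrilateral $Q$ is fundamental for $G$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:group}, the $\pi$-rotations around the two edges at $v_0$ lie in $G$. They are antiunitary, so $F$ is real on these edges. The same argument now applies at $v_1$ and $v_3$. Hence all four rotations lie in $G$, and $F$ is real on $Q$. On $Q$ it vanishes only at the two points over $P$, and these zeros are simple. So on $Q$ we have
\begin{equation}\label{eq:sign}
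F>0\ \text{ over }\triangle\setminus\{P\},\qquad F<0\ \text{ over }\triangle'\setminus\{P\}.
\end{equation}

Let $H\subset G$ be the stabilizer of the fibre over $P$. It has order $2r\cdot d=2N$. Its elements preserve both coordinate axes, so they act on the height. The rotations around $v_3v_0$ and $v_1v_2$ lie in $H$ and act by
$$\theta\mapsto-\theta,\qquad\theta\mapsto2\pi/N-\theta .$$
These two maps already generate a dihedral group of order $2N$. Therefore $H$ is generated by the two rotations, and acts faithfully on the circle of heights as a reflection group with chamber $[0,\pi/N]$. The group generated by all four rotations maps onto $W$, and it contains $H$ and hence the kernel of $G\to W$. So it equals $G$.

(F1) If the interiors of $\Omega$ and $h\Omega$ meet, then $h$ preserves $C$, so $h\in H$. Comparing heights gives $h=1$.

(F2) Let $x,hx\in Q$. Since $F$ is real on $Q$, we have $F(hx)=F(x)$. If this value is $0$, then $h\in H$, and the heights of $x$ and $hx$ are endpoints of the chamber. So $h$ is the identity or the rotation around the edge through $x$. Otherwise, by \eqref{eq:sign}, $x$ and $hx$ lie over the same triangle. Their projections are $W$-equivalent, hence equal. As $\PP$ is injective on $Q\setminus\PP^{-1}(P)$, we get $hx=x$. By Lemma \ref{Lem:group}, $G_x$ is generated by the rotations around the edges through $x$.

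(F3) In \eqref{eq:vertices} we have $\alpha,\beta,\alpha',\beta'\in(0,\pi/4]$ and $0<\kappa\leq\delta<\pi/2$. So in each $\langle v_i,v_j\rangle$ the contribution of the first coordinate is at least the absolute value of that of the second. The pairs $v_0,v_3$ and $v_1,v_2$ span the complementary planes $\mathbb{R}\oplus\mathbb{R}$ and $e^{i\kappa}\mathbb{R}\oplus e^{-i\delta}\mathbb{R}$.

Finally, $Q$ lies in no great sphere by (F3), and in no side wall since it passes over $P$.
\end{proof}

\subsection{Lawson's quadrilaterals}\label{ssec:lawson}

Let $Q_C(m,n)$ have the consecutive vertices $(1,0)$, $(0,1)$, $(e^{i\pi/n},0)$, $(0,e^{i\pi/m})$. It lies on the tetrahedron
$$0\leq\arg z_1\leq\pi/n,\qquad 0\leq\arg z_2\leq\pi/m .$$
The rotations around its edges generate the group of order $2mn$ formed by the maps $(\mu z_1,\nu z_2)$ and $(\mu\bar z_1,\nu\bar z_2)$ with $\mu^n=\nu^m=1$. On each coordinate this group acts as a reflection group, with the displayed sector as a chamber. This gives (F1) and (F2), and (F3) is clear. So $Q_C(m,n)$ is fundamental.

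\section{The existence of the minimal surfaces}\label{Sec:existence}

\subsection{Plateau's problem and regularity}

Let $\mathbb{D}$ be the open unit disk. Besides the maximum principle, we use three classical results.

\begin{itemize}
\item[(P)] \emph{If $\Omega$ is a cell and $Q\subset\partial\Omega$ is a piecewise geodesic Jordan curve, then there is a continuous map $u:\overline{\mathbb{D}}\to\Omega$ of finite energy which sends $\partial\mathbb{D}$ homeomorphically onto $Q$ and is a conformal minimal embedding on $\mathbb{D}$.} This is a case of \cite[Theorem 1]{MY} on piecewise smooth mean convex domains.
\item[(R)] \emph{Such a map extends as a conformal harmonic map across any open boundary arc sent into a great circle, by Schwarz reflection in the arc and the $\pi$-rotation around the circle.} See \cite[sections 3 and 4]{L}, and \cite{HH} for the boundary regularity.
\item[(S)] \emph{A harmonic map of finite energy from $\mathbb{D}\setminus\{0\}$ to $S^3$ extends smoothly to $\mathbb{D}$} \cite[Theorem 3.6]{SU}.
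\end{itemize}

The next lemma is well known.

\begin{lemma}\label{Lem:branch}
An injective conformal harmonic map $u:\mathbb{D}\to S^3$ is an immersion.
\end{lemma}

\begin{proof}
Suppose that $du$ vanishes at a point, say $\zeta=0$. Since $\Delta u=-|\nabla u|^2u$, the map is analytic, and its first nonconstant Taylor term is harmonic and conformal, of degree $k\geq2$. So in suitable local coordinates $\mathbb{C}\times\mathbb{R}$ on $S^3$ we have $u=(f,\eta)$ with $f=\zeta^k+O(|\zeta|^{k+1})$. In the $C^1$ coordinate $\xi=\zeta(f/\zeta^k)^{1/k}$ this reads $u=(\xi^k,\eta(\xi))$. The function $\eta(e^{2\pi i/k}\xi)-\eta(\xi)$ has mean zero on a small circle $|\xi|=\epsilon$, so it vanishes somewhere. This contradicts injectivity.
\end{proof}

\subsection{From a disk to a closed surface}

\begin{proposition}\label{Pro:exist}
Let $Q\subset\partial\Omega$ be fundamental for $G$. Then $Q$ bounds a minimal disk $D\subset\Omega$ such that $M=\bigcup_{h\in G}hD$ is a connected embedded closed minimal surface, with
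$$\chi(M)=|G|\Big(\frac1m+\frac1n-1\Big).$$
\end{proposition}

\begin{proof}
Take $u$ from (P), and let $D$ be its image. If $u(\mathbb{D})$ touched a wall, it would lie in that wall by the maximum principle, and so would $Q$. Thus $u(\mathbb{D})$ lies in the interior of $\Omega$. By (F1) it meets no other \emph{tile} $hD$.

It remains to examine a point $x\in Q$. Put $k=1$ if $x$ is not a vertex, and otherwise let $\pi/k$ be the angle at $x$. By (F2), the tiles containing $x$ are the images of $D$ under $G_x$, the dihedral group of order $2k$ generated by the rotations around the edges through $x$. Identify a neighborhood of $u^{-1}(x)$ in $\overline{\mathbb{D}}$ conformally with the sector $\{\zeta\in\mathbb{D}\mid0\leq\arg\zeta\leq\pi/k\}$, with $u^{-1}(x)$ at $0$. Identify $G_x$ with the group generated by the reflections in the sides of the sector, and extend $u$ equivariantly to the whole disk.

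The extension is injective by (F2), and it parametrizes a neighborhood of $x$ in $M$. It has finite energy, and by (R) it is conformal and harmonic away from $0$. By (S) it is smooth at $0$, and by Lemma \ref{Lem:branch} it is an immersion. Hence $M$ is an embedded closed minimal surface.

It is connected, because each generator of $G$ moves $D$ to an adjacent tile. By (F2) the tiling has $|G|$ faces, $2|G|$ edges and $|G|/m+|G|/n$ vertices.
\end{proof}

Let $M(m,n,r)$ be the surface given by Propositions \ref{Pro:fund} and \ref{Pro:exist}. By \eqref{eq:N},
$$\chi=2Nd\Big(\frac2N-\frac1r\Big)=4d-2d^2,$$
so its genus is $(d-1)^2$. This proves Theorem \ref{Thm:main}(1). In the same way $Q_C(m,n)$ gives a surface $M_C(m,n)$ of genus $(m-1)(n-1)$.

\subsection{Uniqueness of the disk}

\begin{lemma}\label{Lem:unique}
A quadrilateral $Q$ satisfying (F3) bounds at most one embedded minimal disk that lies in an open hemisphere.
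\end{lemma}

\begin{proof}
Write $x=\sum a_iv_i$, and put $b_+=\min(a_0,a_2)$ and $b_-=\min(a_1,a_3)$. Then $Q=\{b_+=b_-=0\}$ in $S^3$, and its convex hull is the tetrahedron $T=\{b_\pm\geq0\}$. Suppose that a linear function $\ell$ is positive on a minimal disk bounded by $Q$. Linear functions satisfy $\Delta f=-2f$ on the disk, so $\operatorname{div}(\ell^2\nabla(a_i/\ell))=0$. By the maximum principle, the interior of the disk lies in the interior of $T$.

Let $p=v_0+v_2$ and $q=v_1+v_3$. The Killing field $\langle x,q\rangle p-\langle x,p\rangle q$ generates the rotations $\Psi_t$ through the angle $t$ in the plane of $p$ and $q$. By (F3), $T$ lies in the wedge $\{\langle x,p\rangle\geq0,\ \langle x,q\rangle\geq0\}$ and misses its axis. Each nontrivial orbit meets the wedge in one arc, of angle less than $\pi$. Along this arc $b_+$ strictly increases and $b_-$ strictly decreases. This has two consequences. An orbit through a point of $Q$ meets $T$ nowhere else. An orbit through an interior point of $T$ crosses $T$ from one component of $\partial T\setminus Q$ to the other, so it meets every disk in $T$ bounded by $Q$.

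Let $D_1\neq D_2$ be two disks as in the lemma. By the second consequence, after exchanging them if necessary, $\Psi_tD_1$ meets $D_2$ for some $t\in(0,\pi)$. As $\Psi_\pi T$ misses $T$, there is a largest such $t$. By the first consequence, all common points are interior to both disks. Near them $\Psi_tD_1$ lies on one side of $D_2$, being a limit of disks disjoint from $D_2$. By the maximum principle $\Psi_tD_1\cap D_2$ is open and closed in $D_2$. So it contains $Q$, a contradiction.
\end{proof}

The disks in \cite{L} and \cite{BWW} lie in the convex hulls of the same quadrilaterals, up to congruence and scale. So the lemma shows that our surfaces are theirs.

\begin{proof}[Proof of Theorem \ref{Thm:main}(4)]
We use Lemma \ref{Lem:unique}, and the fact that two connected closed minimal surfaces sharing a disk coincide. For $(2,2,r)$ we have $\delta=\kappa$, and $Q$ bounds the piece
$$\{(e^{i\theta}\cos t,\ e^{-i\theta}\sin t)\mid |t|\leq\pi/4,\ 0\leq\theta\leq\kappa\}$$
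of a Clifford torus. For $(3,2,4)$ and $(l,2,2)$ the angles at $v_1$ and $v_2$ are right. Let $R$ be the $\pi$-rotation around $v_1v_2$. Then $D\cup RD$ is a minimal disk in an open hemisphere, bounded by the quadrilateral with vertices $v_0,Rv_0,Rv_3,v_3$. In the first case this is the quadrilateral of $(3,3,2)$, whose triangle is the double of $\triangle$ along $PB$. In the second case $v_0,v_3$ is a unitary basis, $Rv_0=e^{i\pi/l}v_3$ and $Rv_3=e^{i\pi/l}v_0$, so it is congruent to $Q_C(l,l)$.
\end{proof}

\section{The symmetry of the minimal surfaces}\label{Sec:symmetry}

\subsection{Isometry groups}

Let $M$ be one of the surfaces above, of genus $g>1$. A vertex of its tiling with angle $\pi/k$ is called a \emph{$k$-vertex}.

\begin{lemma}\label{Lem:sym}
(a) If $s$ elements of $O(4)$ preserve $Q$, then together with $G$ they induce $s|G|$ different isometries of $M$.

(b) For $k\geq3$, every isometry of $M$ permutes the $k$-vertices.
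\end{lemma}

\begin{proof}
(a) Such an element normalizes $G$, and preserves $D$ by Lemma \ref{Lem:unique}. So it preserves $M$. The products with elements of $G$ act differently on $M$, since $G$ permutes the tiles freely and $D$ spans $\mathbb{R}^4$.

(b) The Hopf differential $\Phi$ of $M$ is a nonzero holomorphic quadratic differential, so it has $4g-4$ zeros. At a $k$-vertex it is invariant under a rotation of order $k$, so it vanishes to order at least $k-2$. These orders already add up to
$$\frac{|G|}m(m-2)+\frac{|G|}n(n-2)=-2\chi(M)=4g-4 .$$
So they are the exact orders, and there are no other zeros. By the Gauss equation, $|\Phi|$ is determined by the induced metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(2)]
If $r$ is even, then $\alpha'=\alpha$ and $\beta'=\beta$. If $r$ is odd, then $\alpha'=\beta$ and $\beta'=\alpha$. So by \eqref{eq:vertices}, $Q$ is preserved by the element of $SO(4)$
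$$(z_1,z_2)\mapsto(z_1,-z_2)\quad(r\text{ even}),\qquad (z_1,z_2)\mapsto(e^{i\kappa}\bar z_1,-e^{-i\delta}\bar z_2)\quad(r\text{ odd}).$$
Lemma \ref{Lem:sym}(a) gives $2|G|=4Nd$ isometries. We show that there are no more.

In all seven cases $m>n$, and the length $c$ of $AB$ is less than $\pi/2$ by the cosine rule. Call a path a \emph{spoke} if it starts at an $m$-vertex and is a horizontal lift of a $W$-image of $AB$. There are $|G|/m$ such vertices, with $m$ spokes at each, hence $|G|$ spokes. The edge $v_0v_1$ is a spoke, of length $c/2$. At most two isometries of $M$ can agree on it. So it suffices to show that every isometry $\psi$ maps it to a spoke.

Let $n=3$. By Lemma \ref{Lem:sym}(b), $\psi(v_0v_1)$ projects to a path of length at most $c$ from $WA$ to $WB$. Folding $S^2$ onto $\triangle$, we see that this path is a $W$-image of $AB$. Then $\psi(v_0v_1)$ is horizontal by \eqref{eq:metric}, so it is a spoke.

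Let $n=2$. For $X\in WA$, let $S_X$ be the interior of the union of the triangles at $X$. These sets are disjoint and miss $WB$. Since $AB$ is perpendicular to $BP$, a path of length $c/2$ from an $m$-vertex over $X$ either is a spoke or stays over $S_X$. Now $v_0v_1$ and its image under the rotation around $v_1v_2$ form a path between two different $m$-vertices. Let $\gamma$ be the image of this path under $\psi$, running from $v$ to $v'\neq v$, and let $X=\PP(v)$. Suppose that the first half of $\gamma$ is not a spoke. Then the midpoint lies over $S_X$, so the second half, read backwards, is not a spoke either. Hence all of $\gamma$ lies over $S_X$, and $\PP(v')=X$. But in a tile at $v$, the two edges not containing $v$ project to sides of triangles not containing $X$, and so they miss $\PP^{-1}(S_X)$. Thus $\gamma$ cannot leave the tiles at $v$, and their only vertex over $X$ is $v$. This contradicts $v'\neq v$.
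\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(3)]
Only the isometry group remains to be found, for $m\geq3$. The quadrilateral $Q_C(m,n)$ is preserved by $z_1\mapsto e^{i\pi/n}\bar z_1$, by $z_2\mapsto e^{i\pi/m}\bar z_2$, and for $m=n$ by the exchange of the coordinates. So Lemma \ref{Lem:sym}(a) gives $8mn$ isometries, or $16m^2$ if $m=n$.

Every isometry also preserves the flat metric $|\Phi|$. In this metric the edges are straight, being asymptotic lines, and all corners of the tiles are right angles. So each tile is a rectangle, and by the reflections above it is a square. The shortest segments from an $m$-vertex to a zero of $\Phi$ are therefore its $2m$ edges if $n\geq3$, and its $2m$ diagonals if $n=2$. Hence its stabilizer has order at most $4m$. There are $2n$ such vertices if $m\neq n$, and $4m$ if $m=n$. This gives the upper bounds.
\end{proof}

\subsection{Extendable actions and the Poincar\'e homology sphere}

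Let $\Isom^+(M)$ consist of the symmetries preserving the orientations of both $M$ and $S^3$. For the seven surfaces it has order $2Nd$, since the rotation around an edge reverses the orientation of $M$.

By \cite{WWZZ}, the largest order of a finite group acting on a pair $(S^3,\Sigma_g)$, where $\Sigma_g$ is an embedded closed surface of genus $g$, and preserving both orientations is
$$96,\ 288,\ 384,\ 1440,\ 2400,\ 3600\qquad\text{for}\qquad g=9,\ 25,\ 49,\ 121,\ 361,\ 841 .$$
By \cite{WWZ}, without the condition on orientations it is $576$ for $g=25$ and $2880$ for $g=121$. Comparing with Table \ref{tab}, we recover the following result of \cite{BWW}.

\begin{proposition}
For each surface in Table \ref{tab} other than $M(4,3,2)$, the action of $\Isom^+(M)$ is a maximal extendable action. For $M(3,2,4)$ and $M(3,2,5)$, the action of $\Isom(M)$ is maximal among all extendable actions.
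\end{proposition}

\begin{remark}
When $N=60$, the binary icosahedral group $I^*\subset SU(2)$ consists of lifts of elements of $W$. It is perfect, so $\lambda=1$ on it and it preserves the orientation of $M$. It has order $120$ and acts freely. Hence the last three surfaces in Table \ref{tab} descend to embedded minimal surfaces of genera $1+(g-1)/120=2,4,8$ in the Poincar\'e homology sphere $S^3/I^*$, as observed in \cite{BWW}.
\end{remark}

\begin{thebibliography}{WWZZ}

\bibitem[BWW]{BWW} S. Bai, C. Wang and S. Wang, \emph{Minimal surfaces in the three dimensional sphere with high symmetry}, arXiv:1804.05421.

\bibitem[B]{B} S. Brendle, \emph{Minimal surfaces in $S^3$: a survey of recent results}, Bull. Math. Sci. \textbf{3} (2013), 133--171.

\bibitem[CMT]{CMT} J. Castro-Infantes, J. M. Manzano and F. Torralbo, \emph{Conjugate Plateau constructions in product spaces}, arXiv:2203.13162.

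\bibitem[CS]{CS} J. Choe and M. Soret, \emph{New minimal surfaces in $\mathbb{S}^3$ desingularizing the Clifford tori}, Math. Ann. \textbf{364} (2016), 763--776.

\bibitem[HH]{HH} E. Heinz and S. Hildebrandt, \emph{Some remarks on minimal surfaces in Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{23} (1970), 371--377.

\bibitem[KW1]{KW1} N. Kapouleas and D. Wiygul, \emph{The index and nullity of the Lawson surfaces $\xi_{g,1}$}, Camb. J. Math. \textbf{8} (2020), 363--405.

\bibitem[KW2]{KW2} N. Kapouleas and D. Wiygul, \emph{New low-genus desingularizations of three Clifford tori and related characterizations}, arXiv:2306.09159.

\bibitem[KPS]{KPS} H. Karcher, U. Pinkall and I. Sterling, \emph{New minimal surfaces in $S^3$}, J. Differential Geom. \textbf{28} (1988), 169--185.

\bibitem[Ke]{Ke} D. Ketover, \emph{Equivariant min-max theory}, arXiv:1612.08692.

\bibitem[Kl]{Kl} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, Leipzig, 1884.

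\bibitem[L]{L} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970), 335--374.

\bibitem[MY]{MY} W. H. Meeks and S.-T. Yau, \emph{The existence of embedded minimal surfaces and the problem of uniqueness}, Math. Z. \textbf{179} (1982), 151--168.

\bibitem[SU]{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. \textbf{113} (1981), 1--24.

\bibitem[WWZ]{WWZ} C. Wang, S. Wang and Y. Zhang, \emph{Maximum orders of extendable actions on surfaces}, Acta Math. Sin. (Engl. Ser.) \textbf{32} (2016), 54--68.

\bibitem[WWZZ]{WWZZ} C. Wang, S. Wang, Y. Zhang and B. Zimmermann, \emph{Embedding surfaces into $S^3$ with maximum symmetry}, Groups Geom. Dyn. \textbf{9} (2015), 1001--1045.

\end{thebibliography}

\end{document}
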